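\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}

\title{Optimal systolic constants for $\Sp^1$-invariant contact forms\\ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the supremum of the systolic ratio over all invariant contact forms, tight or overtwisted, on every principal circle bundle over $\Sp^2$. On $\Sp^1\times\Sp^2$ it equals $4/5$. Over surfaces of arbitrary genus, the optimal bound is $1$ for non-trivial bundles and $4/3$ for trivial ones. On any Seifert bundle, an invariant form with $n\geq1$ tori of Legendrian fibers has systolic ratio at most $8/(5n)$, and this is optimal for every $n$. In particular, a systolic inequality holds when the Euler number vanishes.
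\end{abstract}

\section{Introduction}

Let $\alpha$ be a contact form on a closed connected three-manifold $M$. Its Reeb vector field $R$, characterized by $\alpha(R)=1$ and $\iota_R\dd\alpha=0$, has a closed orbit \cite{Taubes}. We write $\sys(\alpha)$ for the least period of such an orbit, and set
\[
\vol(\alpha)=\int_M\alpha\wedge\dd\alpha,\qquad \rho(\alpha)=\frac{\sys(\alpha)^2}{\vol(\alpha)}.
\]
The number $\rho(\alpha)$ is the systolic ratio. The form is Zoll if all its Reeb orbits are closed and have the same minimal period.

\subsection{Systolic ratio and symmetry}

The local maximizers of $\rho$ are the Zoll forms \cite{APB,ABHS1,BK}, but $\rho$ is unbounded on the forms defining any given contact structure \cite{ABHS1,ABHS2}. Bott integrability does not restore a bound \cite{GHS}. A circle symmetry can do so, as was shown for spheres of revolution in \cite{ABHS3}.

Vialaret \cite{V1} found the supremum of $\rho$ over the \emph{tight} invariant forms on a principal circle bundle over $\Sp^2$ with Euler number $e\neq0$. It is $1/|e|$ for $e\leq2$, and $1/2$ for $e>2$. In \cite{V2} he proved that
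\begin{equation}\label{eq:V2}
\rho(\alpha)\leq225\max(1,1/|e|)
\end{equation}
for all invariant forms on Seifert bundles with $e\neq0$. Both papers leave the case $e=0$ open, even for tight forms on $\Sp^1\times\Sp^2$. Zhang and Zhu \cite{ZZ} report that forthcoming work of Balacheff, Vialaret and Vogel \cite{BVV} gives the bound $4/9$ for the $\mathbb T^2$-invariant forms on boundaries of product domains in $T^*\mathbb T^2$. We have not seen that work, whose title also refers to $\Sp^1$-invariant forms.

\subsection{Invariant contact forms and the main results}

\paragraph{Notations}
A Seifert bundle is a closed connected oriented three-manifold $M$ with an effective action of $\Sp^1=\mathbb R/\Z$ without fixed points. We denote the generator of the action by $\Theta$, and orient the base $B=M/\Sp^1$ so that a positive frame of $B$ followed by $\Theta$ is positive. The Euler number $e$ is minus the total curvature of a connection form. These are the signs of \cite{V1}: the Hopf fibration has $e=-1$. By an \emph{invariant form} we mean a contact form with $\mathcal L_\Theta\alpha=0$ and $\alpha\wedge\dd\alpha>0$. Its Legendrian fibers fill a finite number $n(\alpha)$ of disjoint tori.

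Our main result removes both tightness and non-triviality from the theorem of \cite{V1}.

\begin{thm}\label{thm:sphere}
On the principal circle bundle over $\Sp^2$ with Euler number $e\in\Z$, every invariant form satisfies $\sys(\alpha)^2\leq C(e)\vol(\alpha)$, where
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccccc}
e&\leq-2&-1&0&1&2&\geq3\\ \hline
C(e)&\dfrac{|e|+2}{2|e|+3}&1&\dfrac45&1&\dfrac47&\dfrac12
\end{array}
\]
The constant $C(e)$ is optimal for every $e$, and $C(0)$ is optimal among tight forms. Equality holds if and only if $|e|=1$ and $\alpha$ is Zoll.
\end{thm}

The next two results replace \eqref{eq:V2} by bounds with optimal numerical constants, and include $e=0$.

\begin{thm}\label{thm:genus}
Let $\alpha$ be an invariant form on a principal circle bundle over a closed oriented surface of genus $g$.
\begin{itemize}
\item If $e\neq0$, then $\rho(\alpha)\leq1$, with equality if and only if $|e|=1$ and $\alpha$ is Zoll.
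\item If $e=0$, then $\rho(\alpha)<4/3$. This constant is optimal for every $g\geq2$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:seifert}
Let $\alpha$ be an invariant form on a Seifert bundle, with $n=n(\alpha)\geq1$. Then
\[
\rho(\alpha)\leq\frac{8}{5n}.
\]
For each $n$, no smaller constant is valid on all Seifert bundles. Consequently, every invariant form satisfies $\rho\leq8/5$ if $e\geq0$, and $\rho\leq\max(8/5,1/|e|)$ if $e<0$.
\end{thm}

\begin{remark}
For $e\leq-2$ and for $e=2$, the constant $C(e)$ exceeds the tight bound of \cite{V1}. On these bundles, some overtwisted invariant forms therefore have a larger ratio than the Zoll forms. For the trivial bundle, the supremum depends on the genus. We do not determine it on $\mathbb T^3$, where our results place it in $[4/5,4/3]$.
\end{remark}

\subsection{Applications}

The inequality of \cite{V1} for the least period $\sys_{\mathrm{contr}}$ of a contractible orbit extends to overtwisted forms.

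\begin{coro}
On a principal circle bundle over $\Sp^2$ with $e\neq0$, every invariant form satisfies $\sys_{\mathrm{contr}}(\alpha)^2\leq|e|\vol(\alpha)$.
\end{coro}
\begin{proof}
Apply Theorem \ref{thm:sphere} to the universal cover, which has degree $|e|$ and Euler number $\pm1$.
\end{proof}

\begin{coro}
If a smooth fiberwise star-shaped domain in $T^*\mathbb T^2$ is invariant under the translations in one angular coordinate, then its boundary has systolic ratio at most $4/5$.
\end{coro}
\begin{proof}
The corresponding momentum vanishes on two tori in the boundary, so Theorem \ref{thm:seifert} applies with $n=2$.
\end{proof}

\subsection{A sketch of the proof}

We start from the potentials of Vialaret \cite{V1,V2}, which build on \cite{ABHS3}. Each family of invariant tori is described by a function $J(k)$ of the moment map. The volume is twice the area swept out by the graph of $J$, and the critical values of the functions $qJ-pk$ are periods. In \cite{V1}, a few of these functions are minimized to obtain lower bounds on $J$. We use that idea together with three further steps.
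\begin{itemize}
\item We choose a basis of $\Z^2$ adapted to the graph, by the Stern--Brocot algorithm. This shows that each Legendrian torus accounts for a volume $\frac58\sys^2$, whatever the topology.
\item We bound the volume above a disc by induction over the critical levels of the moment map. This gives the constant $4/5$, and a related argument gives $4/7$.
\item We build nearly optimal forms from broken lines. On $\Sp^1\times\Sp^2$ the construction uses an unbounded number of critical levels.
\end{itemize}

\section{Generalities on invariant contact forms}

The moment map $K=\alpha(\Theta)$ is a function on $B$, and $\dd K=-\iota_\Theta\dd\alpha$. Its critical points are the fibers that are Reeb orbits. These include all singular fibers, and a critical fiber of multiplicity $m$ has period $|K|/m$. Hence $0$ is a regular value, and $\{K=0\}$ consists of $n(\alpha)$ circles.

The form $\iota_\Theta(\alpha\wedge\dd\alpha)=K\dd\alpha+\alpha\wedge\dd K$ descends to a positive area form $\omega$ on $B$. The projection $\bar R$ of $R$ satisfies $\iota_{\bar R}\omega=\dd K$. Where $K\neq0$, the form $\alpha/K$ is a connection with curvature $\omega/K^2$. For $F\subset B$ we define
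\[
\vol(F)=\int_F\omega,\qquad \mu(F)=\int_F\frac{\omega}{K^2},
\]
and call $\mu(F)$ the \emph{mass} of $F$. Note that $\vol(B)=\vol(\alpha)$.

To prove an inequality $\rho\leq C$, it suffices to prove $\vol(\alpha)\geq1/C$ under the assumption
\begin{equation}\tag{H}
\sys(\alpha)>1\quad\text{and}\quad K\text{ is a Morse function}.
\end{equation}
Indeed, the systole is lower semicontinuous in the smooth topology, by the Arzel\`a--Ascoli theorem. We can approximate $K$ by a Morse function $K'$ that agrees with $K$ near $\{K=0\}$; at a cone point, first add a small multiple of the squared radius in an orbifold chart. The form $(K'/K)\alpha$ has moment map $K'$ and the same $n$, and it remains to rescale.

Under (H), all critical values of $K$ have modulus greater than $1$. Thus $\{|K|\leq1\}$ consists of $n(\alpha)$ annuli. On subsets of $\{|K|\geq1\}$ the volume is at least the mass. In particular,
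\begin{equation}\label{eq:n0}
n(\alpha)=0\quad\Longrightarrow\quad\vol(\alpha)\geq\mu(B)=-e>0,
\end{equation}
an observation of Hutchings (see \cite{V1,V2}).

The equality cases will follow from an equivariant version of a result of \cite{APB}.

\begin{lemma}\label{lem:zoll}
An invariant form that maximizes $\rho$ among the invariant forms on $M$ is Zoll.
\end{lemma}
\begin{proof}
The union $X$ of the orbits of period $\sys(\alpha)$ is compact and invariant. If $X\neq M$, choose a non-zero invariant function $f\geq0$ supported away from $X$. The form $(1-\varepsilon f)\alpha$ has smaller volume, so it has an orbit of period less than $\sys(\alpha)$. As $\varepsilon\to0$, these orbits subconverge to an orbit in $X$. Some of them therefore avoid the support of $f$ and are orbits of $\alpha$, a contradiction.
\end{proof}

\section{Potentials and volume estimates}

We assume (H) in this section and the next.

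\subsection{A family of potentials}

Remove from $B$ the components of level sets of $K$ that contain a critical point. We are left with finitely many open annuli, which we call \emph{edges}. An edge is foliated by level circles $c_k$, with $k^-<k<k^+$. We orient $c_k$ by $\bar R$ and write $\tau(k)$ for its period. At an end of an edge, either the circles shrink to an extremum of $K$ and $\tau$ has a finite positive limit, or they approach a saddle and $\tau\to\infty$. Exactly $n(\alpha)$ edges contain the level $0$. We call them \emph{Legendrian}; they satisfy $k^-<-1$ and $k^+>1$.

A section $\sigma$ of the bundle over an edge defines a \emph{potential}
\[
J(k)=\int_{c_k}\sigma^*\alpha .
\]
Changing the section adds an arbitrary integer multiple of $k$ to $J$. Unlike the potential of \cite{V1}, this one is smooth at $0$. Replacing $\alpha$ by $-\alpha$ replaces $K$ by $-K$ and $J(k)$ by $J(-k)$. We call this \emph{reflection}.

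We have $\omega=\dd t\wedge\dd K$, where $t$ is the time along $\bar R$. Stokes' theorem applied to $\sigma^*\alpha/K$ gives $(J/k)'=-\tau/k^2$. Hence $J$ extends continuously to $[k^-,k^+]$, and
\[
\tau=J-kJ'>0.
\]
The volume between $c_{k_0}$ and $c_{k_1}$ is $S[k_0,k_1]=\int_{k_0}^{k_1}\tau\,\dd k=\int J\dd k-k\,\dd J$. If $(\xi,\eta)$ is the image of $(k,J)$ under a matrix of $SL_2(\Z)$, it follows that
\begin{equation}\label{eq:S}
S[k_0,k_1]=\int\eta\,\dd\xi-\xi\,\dd\eta=2\int\eta\,\dd\xi-\big[\xi\eta\big]_{k_0}^{k_1}.
\end{equation}

Let $F\subset\{K\neq0\}$ be a compact surface bounded by regular circles of levels $k_i$, with potentials $J_i$. Let $e(F)$ be its Euler number relative to the chosen sections, an integer for principal bundles. Stokes' theorem gives
\begin{equation}\label{eq:mass}
\mu(F)=\sum_i\pm\frac{J_i(k_i)}{k_i}-e(F),
\end{equation}
with the sign $+$ when $K$ increases into $F$. The relative Euler numbers of the components of $\{K\neq0\}$ add up to $e$.

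An \emph{integral function} on an edge is a function $\ell=qJ-pk$ with $p,q\in\Z$ and $q\geq1$. It satisfies $\ell-k\ell'=q\tau$.

\begin{lemma}\label{lem:shape}
Let $\ell$ be an integral function.
\begin{enumerate}
\item[(a)] Every critical value of $\ell$ is greater than $1$. Hence $\ell\geq\min(1,\ell(k_0),\ell(k_1))$ on any interval $[k_0,k_1]$.
\item[(b)] On a Legendrian edge, $\max\ell>1$ and $\{\ell\geq1\}$ is an interval. We have $\ell'>0$ to its left and $\ell'<0$ to its right. The same holds for the functions $\pm k$.
\item[(c)] On an edge with $k^->0$, we have $\ell'<0$ wherever $\ell\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\alpha=K\dd\theta+\sigma^*\alpha$. If the Reeb flow shifts $\theta$ by $\Delta$ during one turn around $c_k$, then $\tau=k\Delta+J$, so $\Delta=-J'$. When $J'(k)=p/q$, the orbit therefore closes up after the time $q\tau=\ell(k)$. This proves (a).

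The number $\ell(k)$ is the integral of $\alpha$ over a loop in the torus above $c_k$. If an end $k^*$ is an extremum of $K$, this torus shrinks to a closed Reeb orbit, and $\ell(k^*)$ is an integer multiple of its period. So at such an end, $\ell(k^*)>0$ implies $\ell(k^*)>1$.

For (b), suppose that $\ell\leq1$ everywhere. By (a) and reflection we may assume $\ell'>0$. For $k>0$ we get $0<q\tau<\ell\leq1$. Thus $\tau$ is bounded, the end $k^+$ is an extremum, and $0<\ell(k^+)\leq1$. This is impossible. The rest of (b) follows from (a).

For (c), suppose that $\ell(k_0)\leq1$ and $\ell'(k_0)\geq0$. By (a), $\ell'>0$ on $(k^-,k_0]$, so $q\tau<\ell\leq1$ there. Then $k^-$ is an extremum and $0<\ell(k^-)\leq1$, which is again impossible.
\end{proof}

We will use the lower bound in (a) without further mention.

\subsection{The volume of a Legendrian edge}

Fix a Legendrian edge.

\begin{lemma}\label{lem:high}
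If $J(0)\geq1$, then $S[-1,1]\geq3/2$.
\end{lemma}
\begin{proof}
Choose the potential with $J(1)=1+r$ and $0\leq r<1$. On $[0,1]$ we have $J\geq1$ and $J-k\geq r$. By \eqref{eq:S}, $S[0,1]\geq(2+r^2)-(1+r)\geq3/4$. Reflection gives the same bound for $S[-1,0]$.
\end{proof}

Consider integral functions $u=qJ-pk$ and $v=q'J-p'k$ with $p'q-pq'=1$. We call $(u,v)$ a \emph{separated pair} if
\[
Q:=\max\{v\geq1\}<P:=\min\{u\geq1\}.
\]
Then $u$ increases up to $P$, and $v$ decreases from $Q$ on. We set $s=u(Q)<1$ and $t=v(P)<1$. Reflection exchanges the roles of $(u,P,t)$ and $(v,Q,s)$. We write $(x)_+=\max(x,0)$.

\begin{lemma}\label{lem:pair}
Let $(u,v)$ be a separated pair.
\begin{enumerate}
\item[(a)] If $s,t\geq0$, then $S[Q,P]\geq\phi(s,t):=s+t-2st+(1-s-t)_+^2$.
\item[(b)] Assume that $t\geq0$, and that $\xi=u-v$ is an integral function or equals $k$. Let $P'=\min\{\xi\geq1\}$. If $s\geq0$, then $S[Q,P']\geq5/8$. If $u(P')<0$, then $S[P,P']\geq1/2$.
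\item[(c)] Assume that $t<0$, and that $u\geq0$ and $u+v\geq1$ at some point $z\in[Q,P)$. Then $S[Q,P]\geq5/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $[Q,P]$ we have $v\geq t$ and $u+v\geq1$. By \eqref{eq:S},
\[
S[Q,P]\geq2\int_s^1\max(t,1-u)\,\dd u-t+s=\phi(s,t).
\]

(b) Since $\xi(P)=1-t\leq1$ and $\xi'(P)>0$, we have $P'\geq P$, and $\xi$ increases on $[P,P']$. Let $j$ be the least non-negative integer with $u(P')+j\geq1$. Put $\eta=u+j\xi$ and $r=\eta(P')-1$. If $j=0$, then $r=v(P')\in[0,t]$. If $j\geq1$, then $r\in[0,1)$. Both $\eta$ and $\eta-\xi$ are integral functions, and their values at $P$ and $P'$ show that $\eta\geq1$ and $\eta-\xi\geq r$ on $[P,P']$. Therefore
\begin{align*}
S[P,P']&\geq2\int_{1-t}^1\max(1,r+\xi)\,\dd\xi-(1+r)+(1-t)\big(1+j(1-t)\big)\\
&=t-r+r^2-(r-t)_+^2+j(1-t)^2.
\end{align*}
Set $\psi(t)=t^2$ for $t\leq\frac12$, and $\psi(t)=t-\frac14$ for $t\geq\frac12$. If $r\leq t$, then $t-r+r^2\geq\psi(t)$. If $r>t$, then $j\geq1$ and the last line equals $1-t+r(2t-1)+(j-1)(1-t)^2$. The expression $1-t+r(2t-1)$ is affine in $r$, and is at least $\psi(t)$ at $r=t$ and at $r=1$. In all cases,
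\[
S[P,P']\geq\psi(t)+(j-1)_+(1-t)^2.
\]
If $u(P')<0$, then $j\geq2$, and this is at least $t-\frac14+(1-t)^2\geq\frac12$.

Now let $s\geq0$. For $t\geq\frac12$ we have $\phi(s,t)\geq1-t$, so $\phi+\psi\geq\frac34$. For $t\leq\frac12$ we have
\[
\phi(s,t)=\tfrac12+(s-\tfrac12)^2+(t-\tfrac12)^2-(s+t-1)_+^2\geq\tfrac12+(t-\tfrac12)^2,
\]
so $\phi+\psi\geq\frac12+(t-\frac12)^2+t^2\geq\frac58$.

(c) Write $v_i=v+iu$, and choose $j\geq1$ with $0\leq v_j(P)<1$. Since $v_j(z)\geq1$, the pair $(u,v_j)$ is separated. Its point $Q$ lies in $[z,P)$, so both of its parameters are non-negative. The difference $v_j-u=v_{j-1}$ is an integral function. By the reflection of (b), $S[Q',P]\geq5/8$, where $Q'=\max\{v_{j-1}\geq1\}$. Finally, $Q'=Q$ if $j=1$, and $Q'\geq z$ otherwise.
\end{proof}

\begin{prop}\label{prop:58}
Every Legendrian edge has volume at least $5/8$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:high}, we may assume $0<J(0)<1$. Then $J'(0)$ is not an integer, so we can choose the potential with $0<J'(0)<1$. Start from $(u,v)=(J,J-k)$, which satisfies
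\[
0<u(0),v(0)<1,\qquad u'(0)>0>v'(0).
\]
If $u(0)+v(0)<1$, then $(u+v)'(0)\neq0$. Replace $u$ or $v$ by $u+v$ so as to preserve these conditions. Each step raises $u(0)+v(0)$ by at least $J(0)$, so we eventually reach $u(0)+v(0)\geq1$. The resulting pair is separated, with $Q<0<P$.

If $t<0$ or $s<0$, apply Lemma \ref{lem:pair}(c) or its reflection with $z=0$. Otherwise apply Lemma \ref{lem:pair}(b) or its reflection. This is possible because $u-v$ is integral if $q>q'$, while $v-u$ is integral if $q<q'$, and $u-v=k$ if $q=q'$.
\end{proof}

Together with \eqref{eq:n0}, this proves the inequalities of Theorem \ref{thm:seifert}.

\subsection{Discs and caps}

From now until Section \ref{sec:opt}, the bundle is principal. Set $G(w)=w-w^2/2$ for $0\leq w\leq1$, and $G(w)=1/2$ for $w\geq1$.

\begin{lemma}\label{lem:disc}
Let $D\subset\{|K|\geq1\}$ be a disc bounded by a regular circle of level $k$. Then $\vol(D)\geq G(|k|\mu(D))$.
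\end{lemma}
\begin{proof}
By reflection, assume $K\geq1$ on $D$. Shrink $D$ by moving its boundary along its edge, and set $w=k\mu(D)$. We claim that $\vol(D)-G(w)$ does not increase. Use the potential given by a section over $D$.

If $K$ increases into $D$, then $w=J$ by \eqref{eq:mass}, and we need $\tau\geq-G'(w)w'$. This is clear when $w'\geq0$. Otherwise $\tau=w-kw'\geq-w'\geq-G'(w)w'$.

If $K$ decreases into $D$, then $w=-J$, and we need $\tau\geq G'(w)w'$. We may assume $w<1$. Let $q\geq1$ be the least integer with $k-qw<1$, so that $k-qw\geq1-w$. Lemma \ref{lem:shape}(c), applied to $qJ+k$, gives $qw'>1$. Hence
\[
\tau=kw'-w>(k-qw)w'\geq(1-w)w',
\]
which proves the claim.

At the end of the edge, $D$ either shrinks to a point or splits into discs with fewer critical points. In the second case, volume and $w$ are additive in the limit. Since $G$ is concave and $G(0)=0$, it is subadditive, and the lemma follows by induction.
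\end{proof}

A Legendrian edge is \emph{capped} if the component $B_-$ of $\{K<0\}$ that it meets has only one boundary circle. Let $e_-$ be the relative Euler number of $B_-$. Adding $jk$ to $J$ lowers $e_-$ by $j$, so exactly one potential has $e_-=0$. We call it the \emph{cap potential}. The circle $c_z$ bounds a region on the side of the negative end, whose volume we denote by $V(z)$.

For the cap potential and $k<0$, this region has mass $J(k)/|k|$ by \eqref{eq:mass}. Thus $J\geq0$ on $[k^-,0]$ and $V(-1)\geq J(-1)$. By \eqref{eq:S},
\begin{equation}\label{eq:cap}
V(z)\geq2\int_{-1}^zJ\,\dd k-zJ(z)\qquad(z\geq-1).
\end{equation}

\begin{lemma}\label{lem:cap}
Let $J$ be the cap potential of a capped edge.
\begin{enumerate}
\item[(a)] Suppose that $J(z)=1$, where $z=m+r$ with $m\geq-1$ an integer and $0<r\leq1$. Then $V(z)\geq1-r+r^2\geq3/4$.
\item[(b)] If $B_-$ is a disc, then $V(k^+)\geq3/4$.
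\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $[-1,z]$ we have $(m+2)J-k\geq1$ and $(m+1)J-k\geq1-r$; the second inequality is trivial if $m=-1$. So the graph of $J$ lies above the broken line through $(-1,0)$, $((m+2)r-1,r)$ and $(z,1)$. For this line, the right-hand side of \eqref{eq:cap} is $r+(1-r)^2$.

(b) If $J(k^-)\geq1/4$, then $V(k^-)\geq G(1/4)>1/8$ by Lemma \ref{lem:disc}, and we add Proposition \ref{prop:58}. Otherwise, $J$ increases from $J(k^-)<1/4$ to $1$ on some interval $[k^-,z]$. If $z>-1$, apply (a). If $z\leq-1$, then $\tau=J-kJ'\geq J'$ on this interval, so $S[k^-,z]\geq3/4$.
\end{proof}

\section{Proof of the inequalities}

Consider a capped edge with $J(0)<1$. We call \emph{centered} the potential with $0<J'(0)<1$. For this potential $(J,J-k)$ is a separated pair. We write $P=x>0$ and $Q=-y<0$, so that $t=1-x$ and $s=1-y$. We also set
\[
V_-=V(-y),\qquad N_-=-e_-.
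\]
By \eqref{eq:mass}, $e_-\leq J(-1)<J(0)<1$, so $N_-\geq0$.

\begin{lemma}\label{lem:centered}
For the centered potential, the following statements hold.
\begin{enumerate}
\item[(a)] If $y\leq1$, then $V_-\geq1-y+N_-y^2$.
\item[(b)] If $y>1$, then $N_-\geq1$ and $V_-\geq N_--1$. If moreover $B_-$ is a disc, then $V_-\geq1/2$.
\item[(c)] If $x,y>1$, then $\int_{-1}^1J\,\dd k\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The function $J-(1+N_-)k$ is at least $1$ at $-1$ and at $-y$, hence between them. So $v=J-k\geq1+N_-k$ there, and
\[
V_-\geq S[-1,-y]+J(-1)+N_-=2\int_{-1}^{-y}v\,\dd k+y-1+N_-\geq1-y+N_-y^2.
\]

(b) Here $v(-1)<1$, so $e_-\leq J(-1)<0$. The region bounded by $c_{-y}$ has mass $1/y+N_--1$. Its volume is at least this mass, and Lemma \ref{lem:disc} gives the last claim.

(c) The interval $I=J'([-1,1])$ lies in $(0,1)$. If it is a point, the integral is $2J(0)>0$. Otherwise let $p/q\in I$ have the least denominator. Then $I$ contains neither $(p+1)/q$ nor $(p-1)/q$, since it would contain $p/(q-1)$ or $(p-1)/(q-1)$. So $\ell=qJ-pk$ satisfies $|\ell'|<1$ on $[-1,1]$. It has a critical point $z\in[-1,1]$, where $\ell(z)>1$. Hence $q\int J=\int\ell\geq\int_{-1}^1(1-|k-z|)\,\dd k\geq0$.
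\end{proof}

\subsection{One Legendrian torus}

\begin{prop}\label{prop:n1}
Let $n(\alpha)=1$. Then $\vol(\alpha)\geq1$ if $e\neq0$, and $\vol(\alpha)\geq3/4$ if $e=0$. If $B=\Sp^2$, then $\vol(\alpha)\geq1/C(e)$.
\end{prop}
\begin{proof}
The surfaces $B_\pm=\{\pm K>0\}$ have relative Euler numbers $e_\pm$ with $e_++e_-=e$. By \eqref{eq:S} and \eqref{eq:mass},
\[
J(\pm1)\geq e_\pm,\qquad\vol(B_+)\geq2\int_0^1J\,\dd k-e_+,\qquad\vol(B_-)\geq2\int_{-1}^0J\,\dd k-e_-.
\]
If $J(0)\geq1$, then $J\geq1+(e_+-1)k$ on $[0,1]$, so $\vol(B_+)\geq1$. Likewise $\vol(B_-)\geq1$, and $\vol(\alpha)\geq2$ is enough in all cases.

For $e\geq1$ we argue as in \cite{V1}. If $e\geq2$, choose the potential with $e_-=1$. Then $J\geq1$ on $[-1,1]$, and we are in the previous case. If $e=1$, choose $e_-=0$. Then $2J-k\geq1$ on $[-1,1]$, which gives $\vol(\alpha)\geq1$.

Now let $e\leq0$ and $J(0)<1$, and use the centered potential. Let $V_+$ be the volume beyond $c_x$, and set $N_+=1-e_+$. By reflection, $N_+\geq0$ and Lemma \ref{lem:centered} also holds for $(x,N_+,V_+)$. We have
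\[
N_++N_-=|e|+1,\qquad\vol(\alpha)=V_-+S[-y,x]+V_+.
\]

If $e=0$, we may assume $N_-=0$ and $N_+=1$. Then $V(x)\geq3/4$ by Lemma \ref{lem:cap}(a). On the sphere we also have $V_+\geq1/2$ by Lemma \ref{lem:centered}, so $\vol(\alpha)\geq5/4$.

If $e\leq-1$, there are three cases up to reflection.
\begin{itemize}
\item Suppose $x,y\leq1$. Lemmas \ref{lem:pair}(a) and \ref{lem:centered}(a) give
\[
\vol(\alpha)\geq2-2xy+(x+y-1)_+^2+N_+x^2+N_-y^2.
\]
This is at least $2$ if $N_+,N_-\geq1$. Otherwise we may assume $N_-=0$. The sum of the first three terms equals $1+(1-x)^2+(1-y)^2$ when $y\geq1-x$, and decreases with $y$ when $y\leq1-x$. Therefore
\[
\vol(\alpha)\geq1+(1-x)^2+(|e|+1)x^2\geq\frac{2|e|+3}{|e|+2}.
\]
\item Suppose $x,y>1$. Then $\vol(\alpha)\geq2\int_{-1}^1J\,\dd k-e\geq|e|$ by Lemma \ref{lem:centered}(c).
\item Suppose $y\leq1<x$. Then $N_+\geq1$ and $V_+\geq N_+-1$, so $\vol(\alpha)\geq|e|$ if $N_-=0$. Assume $N_-\geq1$. While $v=J-k$ falls from $1$ to $0$, the function $u=J$ increases and is at least $1-y$. Thus $S[-y,x]\geq1-y$ by \eqref{eq:S}, and
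\[
V_-+S[-y,x]\geq2(1-y)+N_-y^2\geq2-1/N_-\geq1.
\]
If $N_+\geq2$, we get $\vol(\alpha)\geq2$. If $N_+=1$ and $B=\Sp^2$, then $N_-=|e|$ and $V_+\geq1/2$, so $\vol(\alpha)\geq5/2-1/|e|\geq\min(|e|,2)$.
\end{itemize}
In each case $\vol(\alpha)\geq1$, and on the sphere $\vol(\alpha)\geq\min\big(|e|,\frac{2|e|+3}{|e|+2}\big)=1/C(e)$.
\end{proof}

\subsection{Two Legendrian tori}

Let $B=\Sp^2$ and $n(\alpha)=2$. After reflection, $\{K<0\}$ consists of two discs and $\{K>0\}$ is an annulus. Let $J_1,J_2$ be the cap potentials of the two Legendrian edges, and $V_1,V_2$ their functions $V$. By \eqref{eq:mass}, the annulus between circles of positive levels $k_1,k_2$ on these edges has mass
\begin{equation}\label{eq:annulus}
J_1(k_1)/k_1+J_2(k_2)/k_2-e\geq0.
\end{equation}

\begin{lemma}\label{lem:long}
For an edge capped by a disc, with cap potential $J$, let $a^+=J(k^+)/k^+$ and $a\leq\min(a^+,-1)$. Then
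\[
W:=V(k^+)+a^+-a\geq\min(|a|,5/4).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:high}, we may assume $J(0)<1$. Pass to the centered potential, which is the cap potential plus $N_-k$, and put $b=a+N_-\leq N_--1$. Then
\[
W=V_-+S[-y,x]+W_+,\qquad W_+=S[x,k^+]+J(k^+)/k^+-b.
\]
For $k\geq1$ we have $\tau\geq-(J/k)'$, and hence $S[k,k^+]+J(k^+)/k^+-b\geq J(k)/k-b\geq0$.

We claim that $W_+\geq1/2$ if $b\leq-1$, or if $b\leq0$ and $x\leq1$. For $x>1$, this follows from $W_+\geq1/x-b$. For $x\leq1$ and $J(1)<0$, it follows from Lemma \ref{lem:pair}(b). For $x\leq1$ and $J(1)\geq0$, we have $J\geq1-k$ on $[x,1]$, so $W_+\geq S[x,1]+J(1)\geq(1-x)^2+x\geq3/4$.

Four cases now cover all possibilities.
\begin{itemize}
\item If $N_-=0$, then $V(x)\geq3/4$ by Lemma \ref{lem:cap}(a), and $W_+\geq1/2$.
\item If $N_-\geq1$ and $y\leq1$, then $V_-\geq3/4$. Also $S[-y,k^+]\geq5/8$, by Lemma \ref{lem:pair}(b), or by Lemma \ref{lem:pair}(c) with $z=Q$.
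\item If $x\leq1<y$, then $S[-y,x]\geq5/8$ by the reflection of Lemma \ref{lem:pair}(c). Either $N_-\geq2$ and $V_-\geq1$, or $N_-=1$ and $V_-,W_+\geq1/2$.
\item If $x,y>1$, then $W\geq(J(-1)+N_-)+S[-1,1]+(J(1)-b)=2\int_{-1}^1J\,\dd k+|a|\geq|a|$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:n2}
If $B=\Sp^2$ and $n(\alpha)=2$, then $\vol(\alpha)\geq7/4$ for $|e|=2$, and $\vol(\alpha)\geq2$ for $|e|\geq3$.
\end{prop}
\begin{proof}
\textbf{Negative Euler number.} Let $e\leq-2$, and order the edges so that $a_1^+\leq a_2^+$. The region between the two edges has mass $a_1^++a_2^+-e\geq0$. This is at least $a_1^+-a$, where $a=\min(a_1^+,e/2)$. Lemmas \ref{lem:cap}(b) and \ref{lem:long} give $\vol(\alpha)\geq3/4+\min(|e|/2,5/4)$, as required.

\textbf{Positive Euler number.} Let $e\geq2$ and $a_i=J_i(1)$, with $a_1\geq a_2$. By \eqref{eq:cap} and \eqref{eq:annulus},
\begin{equation}\label{eq:two}
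a_1+a_2\geq e,\qquad\vol(\alpha)\geq2\int_{-1}^1(J_1+J_2)\,\dd k-e.
\end{equation}
If some $J_i(0)\geq1$, then $\vol(\alpha)\geq3/2+5/8>2$. Otherwise $J_i-k$ is at least $1$ at $-1$ and less than $1$ at $0$, so it decreases on $[0,k_i^+]$. Hence $a_i<2$ and $e\leq3$.

If $a_i=1+t_i\geq1$, then $2J_i-k\geq1$ and $J_i-k\geq t_i$ on $[-1,1]$. This gives
\begin{equation}\label{eq:ti}
2\int_{-1}^1J_i\,\dd k\geq2+2t_i^2.
\end{equation}
When $a_2\geq1$, we have $t_1+t_2\geq e-2$, so $\vol(\alpha)\geq4+(e-2)^2-e=2$.

It remains to treat $a_2<1$. Then $e=2$, and $a_1=1+t$ with $0<t<1$ and $a_2\geq1-t$. Suppose first that $J_2\geq1$ at a point $z<1$. Then $J_2\geq a_2$ on $[z,1]$, and $2J_2-k\geq1$ on $[-1,z]$ if $z\geq-1$. So $J_2\geq\min(1-t,(1+k)/2)$ on $[-1,1]$, and $2\int_{-1}^1J_2\geq2-2t^2$. By \eqref{eq:two} and \eqref{eq:ti}, $\vol(\alpha)\geq2$.

Otherwise, $J_2(1+r)=1$ for some $r>0$. Let $A$ be the annulus between the circle of level $1$ on the first edge and the circle $c^*$ of level $1+r$ on the second. It has mass $t-t_0$, where $t_0=r/(1+r)$. The level components of $K$ on $\Sp^2$ form a tree. Follow the path in this tree from the first circle to $c^*$. For a regular circle $c$ of level $k$ on the path, let $A_c$ be the annulus between $c$ and $c^*$, and set
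\[
w(c)=k\big(t_0+\mu(A_c)\big).
\]
This quantity starts at $t<1$ and ends at $r$. We claim that it never increases. Since $\mu(A_c)$ decreases, this is clear at the critical levels and on the edges where $k$ decreases. On an edge where $k$ increases, \eqref{eq:mass} shows that $w$ is a potential of that edge. On the first edge it is $J_1-k$, which decreases. On the other edges, Lemma \ref{lem:shape}(c) gives $w'<0$ as long as $w<1$. The claim follows.

Thus $r\leq w\leq t$, and $\tau=w-kw'\geq r$ on the ascending edges. These cross almost every level between $1$ and $1+r$, so
\[
\vol(A)\geq\mu(A)+r\int_1^{1+r}(1-k^{-2})\,\dd k=t-r+r^2.
\]
By \eqref{eq:cap} and \eqref{eq:ti}, $V_1(1)\geq1-t+2t^2$. By Lemma \ref{lem:cap}(a), $V_2(1+r)\geq1-r+r^2$. Adding the three bounds and using $t\geq r$, we obtain
\[
\vol(\alpha)\geq2-2r+2r^2+2t^2\geq2-2r+4r^2\geq7/4.\qedhere
\]
\end{proof}

\subsection{The inequalities of Theorems \ref{thm:sphere} and \ref{thm:genus}}

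The cases $n=0$ and $n=1$ are \eqref{eq:n0} and Proposition \ref{prop:n1}. For $n\geq2$, Proposition \ref{prop:58} gives $\vol(\alpha)\geq5/4$. This suffices for Theorem \ref{thm:genus}, and for Theorem \ref{thm:sphere} when $|e|\leq1$.

Let $B=\Sp^2$ and $|e|\geq2$. The case $n=2$ is Proposition \ref{prop:n2}. If $n\geq3$, some component of $\{K\neq0\}$ is a disc. Lemma \ref{lem:cap}(b) and Proposition \ref{prop:58} then give $\vol(\alpha)\geq\frac34+2\cdot\frac58=2\geq1/C(e)$.

If equality holds in one of these inequalities, then $\alpha$ is Zoll by Lemma \ref{lem:zoll}. A Zoll form has ratio $1/d$, where $d$ is the absolute value of the Euler number of its Reeb fibration. This $d$ is the order of the torsion of $H_1(M;\Z)$, so $d=|e|$ when $e\neq0$. The equality statements follow. For $e=\pm1$, the value $1$ is attained by the standard form on $\Sp^3$, with the actions $(e^{2\pi i\theta}z_1,e^{\mp2\pi i\theta}z_2)$.

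\section{Optimality of the constants}\label{sec:opt}

\subsection{From broken lines to contact forms}

We use piecewise linear models of $\mathbb T^2$-invariant forms, which also appear in \cite{V1,GHS}.

A \emph{path} is a broken line in the $(k,J)$-plane along which $k$ is non-decreasing and $J\dd k-k\,\dd J>0$. We require that consecutive sides are not parallel, that the first and last sides are not vertical, and that $|k|\geq1$ at the endpoints. The \emph{volume} of the path is $\int J\dd k-k\,\dd J$.

A \emph{conormal} of a side is a linear form that is constant and positive on it. A side is \emph{short} if it has a primitive integral conormal whose value on it is less than $1$. At a vertex $X$, let $C_X$ be the closed cone spanned by the conormals of the two adjacent sides. At an endpoint, the missing side is taken to be vertical. A path is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] every primitive integral form in $C_X$ is at least $1$ at $X$, except for conormals of short sides adjacent to $X$;
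\item[(A2)] the cones at the two ends of a short side lie on the same side of its conormal.
\end{enumerate}

A \emph{diagram} is a finite family of admissible paths whose endpoints are partitioned into \emph{joints}. The endpoints in a joint have a common level $k_0$, and at least one of them belongs to a path other than a single short side. To each joint we attach a Seifert bundle over a compact connected surface $F$, with multiplicities at most $|k_0|$. It has one boundary circle for each endpoint, and a section along the boundary. We require
\[
\mu_F:=\sum\pm J/k_0-e(F)\geq0,
\]
where the sum runs over the endpoints in the joint, with the sign $+$ for terminal points. The \emph{volume} of the diagram is the sum of the volumes of its paths and of the numbers $k_0^2\mu_F$. Inserting a trivial bundle over an annulus for each path produces a closed Seifert bundle with Euler number $\sum e(F)$.

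\begin{prop}\label{prop:build}
Consider a connected diagram of volume $V$, and let $\varepsilon>0$. The associated bundle carries an invariant form with $\sys\geq1-\varepsilon$ and $\vol\leq V+\varepsilon$. Its Legendrian tori correspond to the paths that cross $\{k=0\}$.
\end{prop}
\begin{proof}
All non-zero forms in $C_X$ are positive at $X$. So in a slightly larger cone, only finitely many integral forms are at most $2$ at $X$. After a small perturbation of the paths, the only primitive integral forms in the new cones that can be less than $1-\varepsilon$ are therefore the conormals of the original adjacent short sides.

We perturb in two steps, keeping the endpoints on their vertical lines. First, move one endpoint in each joint so that $\mu_F>0$. To do this, translate the adjacent side, or simply move the endpoint if the path is a single side that is not short. Second, rotate each short side through a much smaller angle, so that its former conormal leaves both adjacent cones. This is possible by (A2). Then add tiny vertical segments at the endpoints and round all corners.

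Each resulting smooth curve defines a contact form $k\,\dd\theta+J\,\dd\varphi$ on $[0,1]\times\mathbb T^2$, with $\Theta=\partial_\theta$ and volume $\int J\dd k-k\,\dd J$. Closed Reeb orbits occur where the curve has a primitive integral conormal, and their period is the value of that conormal. Hence all periods are at least $1-\varepsilon$.

Near the ends at a joint, the form is $k_0$ times a connection with positive curvature. Extend this connection over $F$. Its total curvature is $\mu_F>0$, as in \eqref{eq:mass}. Adding a one-form compactly supported in the interior of $F$ makes the curvature positive everywhere. Then $k_0$ times the connection is a contact form of volume $k_0^2\mu_F$. Its Reeb orbits are the fibers, which have period at least $1$.
\end{proof}

Condition (A1) is automatic if $X=\lambda Y$ with $Y\in\Z^2$ and $\lambda\geq1$. In particular, a segment starting at such a point with $k>0$ is admissible and not short, because the forms in its cones are non-decreasing along it.

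At other vertices, we give a \emph{chain} of integral forms subdividing $C_X$, in which consecutive forms are bases of $\Z^2$. Condition (A1) holds if each consecutive pair contains a form that is at least $1$ at $X$, and the forms with smaller value are conormals of short sides. Condition (A2) can be read off from the chains.

\subsection{The examples}

Unless stated otherwise, the surfaces $F$ are planar and carry no singular fibers. An endpoint $(\pm1,J)$ with $J\in\Z$ forms a joint by itself, with $F$ a disc and $\mu_F=0$.

\paragraph{The sphere, $e\geq3$.}
The path through $(-1,0)$, $(0,1)$, $(1,e)$ has volume $2$. This is the example of \cite{V1}.

\paragraph{The sphere, $e\leq-2$.}
Let $N=|e|+1$ and $x=1/(N+1)$. Take the path through
\[
(-1,0),\quad(2x-1,x),\quad(x,1),\quad(x,x),\quad(1,e).
\]
At the three inner vertices, the chains are $(2J-k,J-k)$, $(J-k,J,k)$ and $(k,J+Nk)$. Their values are $(1,1-x)$, $(1-x,1,x)$ and $(x,1)$. The volume is $x+(1-x)^2+x(1-x)+(1-x)=2-x=1/C(e)$.

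\paragraph{The sphere, $e=2$.}
Take the two paths
\[
(-1,0),\ (\tfrac12,\tfrac34),\ (\tfrac54,\tfrac32)\qquad\text{and}\qquad(-1,0),\ (-\tfrac14,\tfrac14),\ (\tfrac54,1).
\]
On the first, the chains are $(2J-k,J-k)$ and $(J-k,J,k)$, with values $(1,\frac14)$ and $(\frac14,\frac32,\frac54)$. On the second, they are $(3J-k,2J-k)$ and $(2J-k,J,k)$, with values $(1,\frac34)$ and $(\frac34,1,\frac54)$. Join the terminal points by an annulus with $e(F)=2$, so that $\mu_F=0$. The volume is $\frac{15}{16}+\frac{13}{16}=\frac74$.

\paragraph{The sphere, $e=0$.}
For an integer $m\geq2$, let $\Gamma_m$ be the path through $(-1,0)$, $(\frac m2,\frac12)$, $(m+\frac12,1)$. Its chains are $((m+2)J-k,(m+1)J-k)$ and $((m+1)J-k,J,k)$, with values $(1,\frac12)$ and $(\frac12,1,m+\frac12)$. Its volume is $3/4$.

Put $k_j=1+j/2$ and $y_j=j/(2m)$. For $0\leq j\leq2m-2$, let $\gamma_j$ be the segment
\[
\text{from }(k_j,-y_j)\text{ to }\Big(k_{j+1},-y_j-\frac1{2(m+1)}\Big).
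\]
On $\gamma_j$ we have $k+(m+1)J=1-y_j$, and $k+iJ\geq k+mJ\geq1$ for $0\leq i\leq m$. So $\gamma_j$ is admissible, with the chain $(k+iJ)_{0\leq i\leq m+1}$ at both ends. Its volume is $(1-y_j)/(2(m+1))$.

Let $\gamma_j'$ be the segment from $(1,0)$ to $(k_{j+1},-\delta_j)$, which has volume $\delta_j$. We take
\[
\delta_j=\frac1{2m(m+1)}\quad(j<2m-2),\qquad\delta_{2m-2}=\frac1{2m(m+1)}+\frac1{2m}.
\]
Join the terminal points of $\gamma_j$ and $\gamma'_j$ to the initial point of $\gamma_{j+1}$, or, for $j=2m-2$, to the terminal point of $\Gamma_m$. With $e(F)=0$, all these joints have $\mu_F=0$. The base is a sphere, $e=0$, and $n=1$. The volume is
\[
\frac34+\frac1{2(m+1)}\sum_{j=0}^{2m-2}\Big(1-\frac j{2m}\Big)+\sum_j\delta_j\ \xrightarrow[m\to\infty]{}\ \frac34+\frac12=\frac54.
\]
By Lutz \cite{Lutz}, positive invariant contact structures on a principal bundle are determined up to equivariant diffeomorphism by their set of Legendrian fibers. Here that set projects to a single circle, as it does for the standard tight structure on $\Sp^1\times\Sp^2$. These forms are therefore tight, and the proof of Theorem \ref{thm:sphere} is complete.

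\paragraph{Trivial bundles of genus $g\geq2$.}
Let $r\geq3$ be odd, $(p_1,p_2,p_3)=(r,r+1,r+2)$ and $\Pi=p_1p_2p_3$. The $p_i$ are pairwise coprime, so there are integers $q_i$ with $\sum q_i/p_i=-1/\Pi$. Put $k_0=r+2$ and $k_1=\Pi-\frac12$. Take $\Gamma_{\Pi-1}$ together with the three segments
\[
\text{from }\Big(k_0,\frac{k_0q_i}{p_i}\Big)\text{ to }\Big(k_1,\frac{k_1q_i}{p_i}-\frac1{6\Pi}\Big).
\]
They are admissible, since $k_0/p_i\geq1$. Their initial points form a joint with $e(F)=0$ and $\mu_F=1/\Pi$. The four terminal points form a joint with $e(F)=0$ and $\mu_F=0$. The base has genus $2$, and adding handles to a joint gives any larger genus. The volume is $\frac34+\frac{k_0}{2\Pi}+\frac{k_0^2}{\Pi}$, which tends to $\frac34$ as $r\to\infty$. This completes the proof of Theorem \ref{thm:genus}.

\paragraph{Seifert bundles.}
Keep $r$ and $\Pi$ as above, and let $q=2r+2$. Use the coordinates $u=qJ-(q-1)k$ and $v=(q+1)J-qk$, so that $k=(q+1)u-qv$. Consider the path whose vertices in these coordinates are
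\[
(\tfrac14,\tfrac54),\quad(\tfrac14,\tfrac34),\quad(\tfrac12,\tfrac12),\quad(1,\tfrac12).
\]
The four chains are
\[
(-k,v-u,v,u),\qquad(u,u+v),\qquad(u+v,v),\qquad(v,u,2u-v,3u-2v,\dots,k).
\]
All their values are at least $1$, except for $u=\frac14$ on the first side and $v=\frac12$ on the last. The path is admissible and has volume $\frac18+\frac14+\frac14=\frac58$.

Take $n$ copies of this path. Their initial points form one joint, at level $\frac14-q$, and their terminal points form another, at level $r+2$. In each joint we allow three singular fibers, of multiplicities dividing $r$, $r+1$ and $r+2$. Then $e(F)$ can be any multiple of $1/\Pi$, so we can arrange $0\leq\mu_F<1/\Pi$. The volume is at most $\frac{5n}8+\frac{2q^2}{\Pi}$, which tends to $\frac{5n}8$ as $r\to\infty$. This completes the proof of Theorem \ref{thm:seifert}.

\end{document}
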